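\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\tcov}{\tau_{\rm cov}}

\begin{document}

\title{Mean cover times of elephant random walks by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qin's theorem on the mean cover time of a cycle of length $L$ by the elephant random walk with memory parameter $p\in[0,1)$. The mean is asymptotic to a positive constant times $L^2$, $L^2/\sqrt{\log L}$ or $L^{5-4p}$, according as $p<3/4$, $p=3/4$ or $p>3/4$. This includes the leading constant at $p=3/4$, where the original theorem gives the order of magnitude. The critical and superdiffusive regimes are treated together, by an exact time reversal of the walk. The only imported results are two standard invariance principles.
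\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

Sch\"utz and Trimper \cite{ST} proposed the elephant random walk (ERW) as a model of diffusion with unbounded memory. It is a nearest-neighbor walk $S$ on $\ZZ$ with $S_0=0$ and a symmetric first step. Every later step copies a uniformly chosen earlier step with probability $p$, and is the opposite of that step with probability $1-p$. Reducing $S$ modulo $L\geq2$ gives a walk on the cycle $\ZZ_L$, whose cover time is
\[
\tcov:=\inf\bigl\{n\geq0:\{S_k \bmod L:0\leq k\leq n\}=\ZZ_L\bigr\}.
\]
When $p=1$ the walk never turns, so we take $p\in[0,1)$. We put $\alpha:=2p-1$.

Qin \cite[Theorem 1.1]{Qin} showed that the growth of $\EE\tcov$ changes at $p=3/4$, and found its first-order asymptotics for $p\neq3/4$ and its order for $p=3/4$. We reprove that theorem in the following stronger form, which also answers \cite[Question 1]{Qin}. The higher-dimensional results of \cite{Qin} are not considered here.

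\begin{theorem}
\label{thmcover}
For each $p\in[0,1)$ there is a constant $C(p)\in(0,\infty)$ such that, as $L\to\infty$,
\[
\EE\tcov\sim C(p)\times
\begin{cases}
L^2,&p<3/4,\\
L^2/\sqrt{\log L},&p=3/4,\\
L^{5-4p},&p>3/4.
\end{cases}
\]
\end{theorem}

To describe the constants, write $\Osc_J(f):=\sup_Jf-\inf_Jf$ for the oscillation of $f$ on an interval $J$, and let $B$ be a standard Brownian motion. For $\alpha\in[1/2,1)$ and $x\in\RR$, set
\begin{equation}
\label{defZ}
Z^x_s:=s^\alpha\bigl(x+B_{V(s)}\bigr),\qquad V(s):=\int_s^1t^{-2\alpha}\,dt,\qquad 0<s\leq1,
\end{equation}
and
\begin{equation}
\label{defI}
R_x:=\Osc_{(0,1]}(Z^x),\qquad I_\alpha:=\frac1{3-2\alpha}\int_\RR\EE\bigl[R_x^{2\alpha-3}\bigr]\,dx.
\end{equation}
The proof gives
\[
C(3/4)=\frac{I_{1/2}}{\sqrt\pi},\qquad
C(p)=I_\alpha\lim_{n\to\infty}(2n)^\alpha\,\PP(S_{2n}=0)\quad\text{for }p>3/4.
\]
For $p<3/4$ it gives $C(p)=\EE[\Osc_{[0,1]}(\widehat B)^{-2}]$, where $\widehat B$ is the process of Theorem~\ref{thmBB}.

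The difficulty lies in the range $p\geq3/4$, where the mean is carried by rare paths that stay within distance $L$ of the origin for a time of order $L^2$. In \cite{Qin}, these paths are studied for $p>3/4$ through a change of measure, an $L^q$ bound on a normalized likelihood ratio and a stable functional limit theorem. A separate argument, based on log-concavity and a Brownian embedding, is used for $p=3/4$.

The closest work to ours is that of Mohamed \cite{Moh}, who treats the exit time from $(-L,L)$ for all $p\geq3/4$ by one method and finds its critical constant. That proof starts from the local limit theorems of Trinas and Valle \cite{TV} and of Murahara and Tokumitsu \cite{MT}. It restarts the walk at time $\varepsilon L^2$, reverses time in the limiting diffusion, and estimates separately the paths that leave the interval before the restart and then come back. The process \eqref{defZ} and the idea of reading the rare event backwards already appear there, and our constants are the cover-time analogues of those in \cite{Moh}.

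We reverse the walk itself, before taking any limit. At large times $n$, the transition probabilities into a given site add up to $1-\alpha/n$, whatever the site. This fact was used in \cite[Lemma 3.4]{Qin} and \cite[Proposition 2.1]{TV} to bound point probabilities. Dividing by $1-\alpha/n$ produces a Markov chain that runs backwards in time and drifts towards the origin. This chain yields both the local estimates and the behavior of the rare paths, so no local limit theorem has to be imported. The argument is simplest when the law of $S_n$ is symmetric and unimodal, and linearity reduces the theorem to that case. Unimodality for the ERW with a fixed first step was proved by Gu\'erin, Laulin, Raschel and Simon \cite{GLRS}.

The two quoted limit theorems are stated in Section~\ref{secnotation}, and Theorem~\ref{thmcover} is proved in Section~\ref{seccover}.

\section{Notation and preliminary estimates}
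\label{secnotation}

Let $\FF_n:=\sigma(S_0,\ldots,S_n)$, and let $\Longrightarrow$ denote convergence in distribution. Exactly $(n+S_n)/2$ of the first $n$ steps equal $+1$, so
\begin{equation}
\label{eqtrans}
\PP(S_{n+1}=S_n\pm1\mid\FF_n)=\frac12\Bigl(1\pm\frac{\alpha S_n}n\Bigr),\qquad n\geq1.
\end{equation}
It follows that
\begin{align}
\label{eqsquare}
\EE(S_{n+1}^2\mid\FF_n)&=\Bigl(1+\frac{2\alpha}n\Bigr)S_n^2+1,\\
\label{eqabs}
\EE\bigl(|S_{n+1}|\bigm|\FF_n\bigr)&=\Bigl(1+\frac\alpha n\Bigr)|S_n|+\1_{\{S_n=0\}}.
\end{align}

We quote the diffusive invariance principle of Baur and Bertoin and the invariance principle for martingales. Both hold in the Skorokhod space. Since the limits are continuous, the convergence passes to functionals that are continuous for the uniform norm, such as the oscillation.

\begin{theorem}[{\cite[Theorem 1]{BB}}]
\label{thmBB}
If $0\leq p<3/4$, then $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\geq0}\Longrightarrow\widehat B$, where $\widehat B$ is a continuous centered Gaussian process with $\widehat B_0=0$ and $\EE\widehat B_s\widehat B_t=s(t/s)^\alpha/(1-2\alpha)$ for $0<s\leq t$.
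\end{theorem}

\begin{theorem}[{\cite[Theorem 7.1.4]{EK}}]
\label{thmmart}
For each $n$, let $(N^n_t)_{0\leq t\leq T}$ be a right-continuous martingale that starts at $0$ and moves only by jumps at finitely many deterministic times. Suppose that the jumps are bounded in absolute value by constants $\delta_n\to0$. Suppose also that, for each $t$, the sum of the conditional variances of the jumps in $[0,t]$ tends in probability to $v(t)$, where $v$ is deterministic and continuous. Then $N^n\Longrightarrow(B_{v(t)})_{0\leq t\leq T}$.
\end{theorem}

Consider now a Markov chain $W_m,W_{m-1},\ldots,W_r$ on $\ZZ$ with steps $\pm1$, indexed by decreasing nonnegative times. Call it \emph{inward} if, from every nonzero site, it steps towards $0$ with probability at least $1/2$. In that case $\EE(W_k^2\mid W_{k+1})\leq W_{k+1}^2+1$, so $W_k^2+k$ is a nonnegative supermartingale as $k$ decreases. The maximal inequality gives
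\begin{equation}
\label{eqinward}
\PP\Bigl(\max_{r\leq k\leq m}|W_k|\geq a\Bigm|W_m\Bigr)\leq\frac{W_m^2+m}{a^2},\qquad a>0.
\end{equation}

Finally, in \eqref{defZ} we have $s^\alpha V(s)\leq s^{1-\alpha}\log(1/s)$, while $B_v=O(1+v)$ almost surely. Hence $Z_s^x\to0$ as $s\downarrow0$ and $R_x<\infty$, almost surely. In particular, $I_\alpha>0$.

\section{The mean cover time}
\label{seccover}

Put $O_{m,n}:=\max_{m\leq k\leq n}S_k-\min_{m\leq k\leq n}S_k$. By time $n$ the walk has visited $O_{0,n}+1$ consecutive integers, among them $0$. Therefore
\begin{equation}
\label{eqrange}
\{\tcov>n\}=\{O_{0,n}<L-1\}\subseteq\{|S_n|<L\}.
\end{equation}

For $\alpha\geq1/2$ we first modify the law of the walk at one fixed time. Fix an even integer $r\geq2\alpha/(1-\alpha)$. Every point of $\{-r,-r+2,\ldots,r\}$ is a possible value of $S_r$, so for $j\in\{0,2,\ldots,r\}$ we may define
\[
\PP_j:=\frac1{j+1}\sum_{x\in\{-j,-j+2,\ldots,j\}}\PP(\,\cdot\mid S_r=x).
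\]
Under $\PP_j$ the path is still nearest-neighbor and starts at $0$, the law of $S_r$ is uniform on $\{-j,-j+2,\ldots,j\}$, and \eqref{eqtrans}--\eqref{eqabs} hold for $n\geq r$. We shall recover $\PP$ as a linear combination of these laws.

\begin{proposition}
\label{propmain}
Let $\alpha\in[1/2,1)$ and $j\in\{0,2,\ldots,r\}$, and put $h_n:=\max_y\PP_j(S_n=y)$.
\begin{enumerate}[(i)]
\item We have $h_n=\PP_j(S_n=0)$ for even $n\geq r$. As $n\to\infty$,
\[
h_n\sim
\begin{cases}
\sqrt{2/(\pi n\log n)},&\alpha=1/2,\\
\kappa_jn^{-\alpha}\ \text{ for some }\kappa_j\in(0,\infty),&\alpha>1/2.
\end{cases}
\]
\item The constant $I_\alpha$ is finite, and $\EE_j\tcov\sim I_\alpha L^3h_{L^2}$ as $L\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{A tail bound and the diffusive regime}

Exponential tail bounds for exit times were obtained by Andr\'e and Zuazn\'abar \cite{AZ}. For our purpose the usual gambler's ruin computation is enough.

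\begin{lemma}
\label{lemtail}
For every $p\in[0,1)$ and every integer $m\geq4L^2$,
\[
\sum_{n\geq m}\PP(\tcov>n)\leq2L^2\,\PP(|S_m|<L).
\]
The same holds under $\PP_j$ if also $m\geq r$.
\end{lemma}

\begin{proof}
Let $\sigma:=\inf\{n\geq m:|S_n|\geq L\}$, so that $\tcov\leq\sigma$ by \eqref{eqrange}. For $m\leq n<\sigma$ we have $|2\alpha S_n^2/n|\leq1/2$. By \eqref{eqsquare}, the process $S_{n\wedge\sigma}^2-(n\wedge\sigma)/2$, $n\geq m$, is thus a submartingale. If $|S_m|<L$, then $S_{n\wedge\sigma}^2\leq L^2$ for all $n\geq m$, and otherwise $\sigma=m$. Hence $\EE(\sigma-m)\leq2L^2\,\PP(|S_m|<L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcover} for $p<3/4$]
Let $R:=\Osc_{[0,1]}(\widehat B)<\infty$ and $f_L(t):=\PP(\tcov>tL^2)$, so that $\EE\tcov=L^2\int_0^\infty f_L$. Theorem~\ref{thmBB} gives $O_{0,n}/\sqrt n\Longrightarrow R$. By \eqref{eqrange}, $f_L(t)\to\PP(R^{-2}>t)$ for all but countably many $t$. For an integer $T\geq4$, Lemma~\ref{lemtail} gives
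\[
\int_T^\infty f_L\leq2\,\PP(|S_{TL^2}|<L)\longrightarrow2\,\PP(|\widehat B_T|<1)=O(T^{-1/2}).
\]
Apply bounded convergence on $[0,T]$ and let $T\to\infty$. We obtain $\EE\tcov/L^2\to\EE R^{-2}\in(0,\infty)$.
\end{proof}

\subsection{The reversed walk: an exact identity}

From now on $\alpha\in[1/2,1)$ and $j$ are fixed. For $k\geq r$ and $z\in\ZZ$, let $b_k(z)$ be the point of $[-1,1]$ nearest to $\alpha z/(k-\alpha)$. By the choice of $r$, the truncation has no effect when $|z|\leq k+1$. Let $\QQ_{n,y}$ denote the law, and also the expectation, of the inward chain $Y_n,Y_{n-1},\ldots,Y_r$ with $Y_n=y$ and
\[
\QQ_{n,y}(Y_k=z\pm1\mid Y_{k+1}=z)=\frac{1\mp b_k(z)}2.
\]
For $n\geq r$, define
\[
\gamma_n:=\frac{\Gamma(n-\alpha)}{\Gamma(n)}\sim n^{-\alpha},\qquad
u_n(y):=\frac{\PP_j(S_n=y)}{\gamma_n},\qquad
w_n:=\max_yu_n(y)=\frac{h_n}{\gamma_n}.
\]

\begin{lemma}
\label{lemreverse}
For $r\leq m\leq n$, $y\in\ZZ$ and any function $F$,
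\begin{equation}
\label{eqreverse}
\EE_j\bigl[F(S_m,\ldots,S_n);\,S_n=y\bigr]=\gamma_n\,\QQ_{n,y}\bigl[F(Y_m,\ldots,Y_n)\,u_m(Y_m)\bigr].
\end{equation}
In particular, $u_n(y)=\QQ_{n,y}[u_m(Y_m)]$.
\end{lemma}

\begin{proof}
It is enough to let $F$ be the indicator of a nearest-neighbor path $x_m,\ldots,x_n=y$. If $|x_m|>m$, both sides vanish. Otherwise $|x_k|\leq k$ for all $k$. Writing $x_{k+1}=z$ and $x_k=z\pm1$, we see from \eqref{eqtrans} that the step from $x_k$ to $x_{k+1}$ has probability
\[
\frac12\Bigl(1\mp\frac{\alpha(z\pm1)}k\Bigr)
=\Bigl(1-\frac\alpha k\Bigr)\frac12\Bigl(1\mp\frac{\alpha z}{k-\alpha}\Bigr)
=\frac{\gamma_{k+1}}{\gamma_k}\cdot\frac{1\mp b_k(z)}2.
\]
Take the product over $m\leq k<n$ and multiply by $\PP_j(S_m=x_m)=\gamma_mu_m(x_m)$.
\end{proof}

\begin{lemma}
\label{lemscaling}
Let $y_n/\sqrt n\to x$, fix $\varepsilon\in(0,1)$, and put $m:=\lceil\varepsilon n\rceil$. Under $\QQ_{n,y_n}$,
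\[
\frac1{\sqrt n}\Bigl(Y_m,\ \max_{m\leq k\leq n}Y_k-\min_{m\leq k\leq n}Y_k\Bigr)\Longrightarrow\bigl(Z^x_\varepsilon,\ \Osc_{[\varepsilon,1]}(Z^x)\bigr).
\]
\end{lemma}

\begin{proof}
As $k$ decreases, the variables $\xi_k:=Y_k-Y_{k+1}+b_k(Y_{k+1})$ are martingale differences, bounded by $2$, with conditional variances $1-b_k(Y_{k+1})^2$. By \eqref{eqinward}, the event $\{\max_k|Y_k|\leq n^{2/3}\}$ has probability tending to one. On this event, for large $n$ and $m\leq k<n$, we have $b_k(Y_{k+1})=\alpha Y_{k+1}/(k-\alpha)=O(n^{-1/3})$. Solving the resulting linear recursion gives
\[
Y_k=\rho_k\Bigl(y_n+\sum_{i=k}^{n-1}\frac{\xi_i}{\rho_i}\Bigr),\qquad
\rho_k:=\prod_{i=k}^{n-1}\Bigl(1-\frac\alpha{i-\alpha}\Bigr)=\Bigl(\frac kn\Bigr)^\alpha+o(1),
\]
with an error uniform in $m\leq k\leq n$. The conditional variances of $\xi_i/(\rho_i\sqrt n)$, summed over $sn\leq i<n$, therefore tend in probability to $V(s)$. Theorem~\ref{thmmart}, with time parameter $1-s$, shows that $Y_{\lceil sn\rceil}/\sqrt n$ converges to $Z_s^x$ as a process on $[\varepsilon,1]$.
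\end{proof}

\subsection{The height of the peak}

The case $m=n-1$ of Lemma~\ref{lemreverse} says that $u_n(y)$ is a convex combination of $u_{n-1}(y-1)$ and $u_{n-1}(y+1)$. It follows at once that $w_n$ is nonincreasing. It also follows that
\begin{equation}
\label{equnimodal}
u_n(y)\text{ is a nonincreasing function of }|y|\text{ on }\{y:y\equiv n\ (\mathrm{mod}\ 2)\}.
\end{equation}
Indeed, each $u_n$ is even by symmetry, and \eqref{equnimodal} holds for $n=r$. If it holds at time $n$, then $u_{n+1}(y)\geq u_n(y+1)\geq u_{n+1}(y+2)$ for every $y\geq0$ with the parity of $n+1$.

\begin{proof}[Proof of Proposition~\ref{propmain}(i)]
The first assertion follows from \eqref{equnimodal}. For the second, iterating \eqref{eqsquare} gives
\begin{equation}
\label{eqvariance}
\EE_jS_n^2=O\Bigl(n^{2\alpha}\sum_{k=1}^nk^{-2\alpha}\Bigr).
\end{equation}

Suppose that $\alpha>1/2$. By \eqref{eqvariance} and Chebyshev's inequality, half of the law of $S_n$ is carried by $O(n^\alpha)$ sites. Thus $w_n=h_n/\gamma_n$ is bounded away from zero. Being nonincreasing, it has a limit $\kappa_j\in(0,\infty)$.

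Suppose that $\alpha=1/2$. We use the standard martingale $M_n:=S_n/a_n$, $n\geq r$, where $a_n:=\Gamma(n+1/2)/\Gamma(n)\sim\sqrt n$ (see \cite{Bercu}). The increment $M_{n+1}-M_n$ is bounded by $2/a_{n+1}$ and has conditional variance $a_{n+1}^{-2}(1-S_n^2/(4n^2))$. Since $\sum_n\EE_jS_n^2/n^3<\infty$ by \eqref{eqvariance}, the sum of these variances up to time $n$ is almost surely asymptotic to $\log n$. Theorem~\ref{thmmart}, applied to $(M_{r\vee\lfloor n^t\rfloor}-M_r)/\sqrt{\log n}$, gives $M_n/\sqrt{\log n}\Longrightarrow B_1$. This sequence is bounded in $L^2$, so
\[
\EE_j|M_n|\sim A\sqrt{\log n},\qquad A:=\sqrt{2/\pi}.
\]
On the other hand, \eqref{eqabs} yields the discrete Tanaka formula
\[
\EE_j|M_{n+1}|-\EE_j|M_n|=\frac{\PP_j(S_n=0)}{a_{n+1}}.
\]
The right-hand side is zero for odd $n$, and equals $\gamma_nw_n/a_{n+1}\sim w_n/n$ for even $n$. Consequently,
\[
\sum_{r\leq k\leq n,\ k\text{ even}}\frac{w_k}k\sim A\sqrt{\log n}.
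\]
We conclude by the classical monotone density argument. Fix a positive $\theta\neq1$. Over the even $k$ between $n$ and $n^\theta$, the sum of $w_k/k$ is asymptotic to $A|\sqrt\theta-1|\sqrt{\log n}$, and the sum of $1/k$ to $\frac12|\theta-1|\log n$. Since $w_k$ is nonincreasing, $2A/(1+\sqrt\theta)$ is an upper bound for $\limsup w_n\sqrt{\log n}$ when $\theta<1$, and a lower bound for $\liminf w_n\sqrt{\log n}$ when $\theta>1$. Letting $\theta\to1$ gives $w_n\sim A/\sqrt{\log n}$.
\end{proof}

\subsection{Bridge limits and completion of the proof}

In both regimes we now know that $w_{\lceil\varepsilon n\rceil}/w_n\to1$ for every $\varepsilon>0$. This forces the walk conditioned on its endpoint to look like $Y$.

\begin{lemma}
\label{lembridge}
Let $y_n\equiv n\pmod2$ and $y_n/\sqrt n\to x$. Then $\PP_j(S_n=y_n)\sim h_n$, and under $\PP_j(\,\cdot\mid S_n=y_n)$ we have $O_{0,n}/\sqrt n\Longrightarrow R_x$.
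\end{lemma}

\begin{proof}
By Lemma~\ref{lemreverse} and \eqref{equnimodal},
\[
w_{2n}=\QQ_{2n,0}[u_n(Y_n)]\leq w_n-\bigl(w_n-u_n(y_n)\bigr)\,\QQ_{2n,0}(|Y_n|\geq|y_n|).
\]
By Lemma~\ref{lemscaling}, the last probability tends to $\PP(\sqrt2\,|Z^0_{1/2}|\geq|x|)>0$. Since $w_{2n}\sim w_n$, we get $u_n(y_n)\sim w_n$, which is the first assertion.

Fix $\varepsilon\in(0,1)$ and put $m:=\lceil\varepsilon n\rceil$. By \eqref{eqreverse}, the conditional law of $(S_m,\ldots,S_n)$ given $S_n=y_n$ has density
\[
\frac{u_m(Y_m)}{u_n(y_n)}\leq\frac{w_m}{u_n(y_n)}=1+o(1)
\]
with respect to the law of $(Y_m,\ldots,Y_n)$ under $\QQ_{n,y_n}$. The two laws are thus at total variation distance $o(1)$. By Lemma~\ref{lemscaling}, conditionally on $S_n=y_n$,
\begin{equation}
\label{eqlate}
\frac1{\sqrt n}(S_m,O_{m,n})\Longrightarrow\bigl(Z_\varepsilon^x,\Osc_{[\varepsilon,1]}(Z^x)\bigr).
\end{equation}

It remains to control the times before $m$. Given $S_n=y_n$, the sequence $S_n,S_{n-1},\ldots,S_r$ is a Markov chain. By \eqref{eqreverse}, it moves from $z$ at time $k+1$ to $z\pm1$ with probability proportional to $(1\mp b_k(z))\,u_k(z\pm1)$. By \eqref{equnimodal}, both factors favor the neighbor closer to $0$, so this chain is inward. Moreover, $|S_k|\leq r$ for $k\leq r$, and $0\leq O_{0,n}-O_{m,n}\leq2\max_{k\leq m}|S_k|$. Hence \eqref{eqinward} and \eqref{eqlate} give, for every $\eta>0$,
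\[
\limsup_{n\to\infty}\PP_j\bigl(O_{0,n}-O_{m,n}\geq2\eta\sqrt n\bigm|S_n=y_n\bigr)
\leq\EE\Bigl[1\wedge\frac{(Z_\varepsilon^x)^2+\varepsilon}{\eta^2}\Bigr].
\]
As $\varepsilon\downarrow0$, the right-hand side tends to zero and $\Osc_{[\varepsilon,1]}(Z^x)\uparrow R_x$. The second assertion now follows from \eqref{eqlate}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmain}(ii)]
Put
\[
f_L(t):=\frac{\PP_j(\tcov>tL^2)}{Lh_{L^2}},\qquad\text{so that}\qquad
\frac{\EE_j\tcov}{L^3h_{L^2}}=\int_0^\infty f_L(t)\,dt.
\]
Fix $t>0$ and let $n:=\lfloor tL^2\rfloor$. For $x\in\RR$, let $y_n(x)$ be the integer with the parity of $n$ in $[x\sqrt n-1,x\sqrt n+1)$. Decomposing \eqref{eqrange} according to the value of $S_n$ gives
\[
f_L(t)=\frac{\sqrt n\,h_n}{2Lh_{L^2}}\int_\RR\frac{\PP_j\bigl(O_{0,n}<L-1,\ S_n=y_n(x)\bigr)}{h_n}\,dx.
\]
By part (i), the prefactor tends to $t^{1/2-\alpha}/2$. The integrand is at most $1$ and vanishes for $|x|>L/\sqrt n$. By Lemma~\ref{lembridge}, it tends to $\PP(R_x<t^{-1/2})$ whenever $\PP(R_x=t^{-1/2})=0$. By Fubini's theorem, for almost every $t$ this condition holds for almost every $x$. Thus
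\[
f_L(t)\longrightarrow f(t):=\frac12\,t^{1/2-\alpha}\int_\RR\PP(R_x^{-2}>t)\,dx\qquad\text{for a.e. }t>0.
\]
Integrating first in $t$ shows that $\int_0^\infty f=I_\alpha$.

To pass to the integrals, note that $\PP_j(\tcov>n)\leq\PP_j(|S_n|<L)\leq Lh_n$. For an integer $T\geq4$, part (i) then shows that $f_L$ is bounded on $[1/T,T]$ uniformly in large $L$, and that
\[
\int_0^{1/T}f_L\leq\frac{r+L\sum_{r\leq n\leq L^2/T}h_n}{L^3h_{L^2}}\longrightarrow\frac{T^{\alpha-1}}{1-\alpha}.
\]
Lemma~\ref{lemtail} gives, for large $L$,
\[
\int_T^\infty f_L\leq\frac{2h_{TL^2}}{h_{L^2}}\longrightarrow2T^{-\alpha}.
\]
By bounded convergence on $[1/T,T]$,
\[
\int_{1/T}^Tf\leq\liminf_{L\to\infty}\int_0^\infty f_L\leq\limsup_{L\to\infty}\int_0^\infty f_L\leq\int_{1/T}^Tf+\frac{T^{\alpha-1}}{1-\alpha}+2T^{-\alpha}<\infty.
\]
Letting $T\to\infty$ shows that $I_\alpha<\infty$ and $\int_0^\infty f_L\to I_\alpha$.
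\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcover} for $p\geq3/4$]
The law of $S_r$ under $\PP$ is symmetric, and the uniform laws on the sets $\{-j,-j+2,\ldots,j\}$ span the even functions on $\{-r,-r+2,\ldots,r\}$. Hence $\PP=\sum_jc_j\PP_j$ for some real numbers $c_j$, possibly negative, with $\sum_jc_j=1$.

If $\alpha=1/2$, Proposition~\ref{propmain} gives $\EE_j\tcov\sim I_{1/2}L^2/\sqrt{\pi\log L}$ for every $j$. The same therefore holds for $\EE\tcov$.

If $\alpha>1/2$, put $\kappa:=\sum_jc_j\kappa_j$. Proposition~\ref{propmain} gives
\[
L^{2\alpha-3}\,\EE\tcov\longrightarrow\kappa I_\alpha,\qquad(2n)^\alpha\,\PP(S_{2n}=0)\longrightarrow\kappa.
\]
Since $\PP\geq\PP(S_r=0)\,\PP_0$ as measures, we have $\kappa\geq\PP(S_r=0)\,\kappa_0>0$. Finally, $3-2\alpha=5-4p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
M.~Andr\'e and L.~Zuazn\'abar.
Estimates on escape times for the elephant random walk.
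arXiv:2602.18953, 2026.

\bibitem{BB}
E.~Baur and J.~Bertoin.
Elephant random walks and their connection to P\'olya-type urns.
\emph{Phys. Rev. E}, 94:052134, 2016.

\bibitem{Bercu}
B.~Bercu.
A martingale approach for the elephant random walk.
\emph{J. Phys. A}, 51:015201, 2018.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, New York, 1986.

\bibitem{GLRS}
H.~Gu\'erin, L.~Laulin, K.~Raschel and T.~Simon.
On the limit law of the superdiffusive elephant random walk.
\emph{Electron. J. Probab.}, 30:Paper No.~102, 2025.

\bibitem{Moh}
H.~Mohamed.
Escape times of the elephant random walk: moments, the critical constant, and the density of the limit at the origin.
arXiv:2612.09061, 2026.

\bibitem{MT}
H.~Murahara and G.~Tokumitsu.
Optimal rates in local and central limit theorems for the elephant random walk.
arXiv:2610.35019, 2026.

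\bibitem{Qin}
S.~Qin.
Cover times and ranges of elephant random walks.
arXiv:2609.17264, 2026.

\bibitem{ST}
G.~M. Sch\"utz and S.~Trimper.
Elephants can always remember: Exact long-range memory effects in a non-Markovian random walk.
\emph{Phys. Rev. E}, 70:045101, 2004.

\bibitem{TV}
H.~Trinas and G.~Valle.
A superdiffusive local limit theorem for the elephant random walk and the breakdown of log-concavity.
arXiv:2609.14753, 2026.

\end{thebibliography}

\end{document}
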